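\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\nsub}{\not\sqsubseteq}
\newcommand{\Lang}{\boldsymbol{L}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Decidability and Hardness of Disunification in $\EL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate disunification in the description logic $\EL$, which asks whether given subsumptions and non-subsumptions between concepts with variables can be satisfied by a substitution. Baader, Borgwardt and Morawska showed in 2015 that two special cases are \textsc{NP}-complete and left the decidability of the general problem open. We prove that every solvable problem has a solution of doubly exponential size, so disunification is decidable in \textsc{N2ExpTime}. The proof replaces the complicated parts of a solution by padded concepts that can be matched in only one place, resembling a device from the study of uniquely characterising examples. We then use split partners, which come from the same area, to show that a single negative constraint makes the problem \textsc{NExpTime}-hard. As applications, we obtain the decidability of rule admissibility in $\EL$ and of the existential theory of free semilattices with monotone operators.
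\end{abstract}

\section{Introduction}

Large ontologies often define the same notion more than once, in different terms. Unification was proposed by Baader and Narendran (2001) as a way of finding such redundancies: some concept names are declared to be variables, and one looks for a substitution that makes two definitions equivalent. For $\EL$, the logic behind many biomedical ontologies, unification is \textsc{NP}-complete (Baader and Morawska 2010). Many unifiers, however, are meaningless, and the natural way to exclude them is to add negative constraints $C\nsub E$. The resulting problem is called \emph{disunification}.

Baader, Borgwardt and Morawska (2015; 2016) proved that disunification in $\EL$ is \textsc{NP}-complete if every negative constraint has a side without variables, and also if only \emph{local} solutions, assembled from subconcepts of the input, are admitted. They left open whether the general problem is decidable. The aim of this paper is to answer that question.

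The following example shows what goes wrong with locality. For each $p$ in a finite set of primes, take variables $X^p_0,\dots,X^p_{p-1}$, let $X^p_p=X^p_0$, and require
\[
A\sqcap\exists r.X^p_1\sub X^p_0,\qquad
\exists r.X^p_{i+1}\sub X^p_i\quad(0<i<p),\qquad
\exists r.X^p_1\sub Y .
\]
Then $Y$ can only use $r$ and $A$, and $A$ can only occur at a positive depth divisible by all the primes. The constraint $\exists r.Y\nsub Y$ forces $A$ to occur. Thus, the witness for a negative constraint can be of superpolynomial depth. Worse, the positive constraints copy its subconcepts into other variables, and the witness reappears, shifted, in the very concept that must not imply it. Any attempt to simplify a witness therefore also changes what it has to be distinguished from.

We resolve this circularity with a construction resembling one that Fortin et al.\ (2022) used to characterise temporal queries by examples. They pad the blocks of a query with long gaps, so that the query has exactly one homomorphism to the resulting example. We cannot insert blank gaps, as the positive constraints may forbid them. We show, however, that every sufficiently complicated witness supplies its own padding. From it we extract a \emph{marker}, a small concept whose distinctive features lie so far apart that it can be matched neither in another witness nor in a shifted copy of itself. The witnesses that yield no marker turn out to be periodic paths below a bounded depth, and can be shortened directly. Our first main result is that a solvable problem always has a solution of doubly exponential size. Hence disunification in $\EL$ is decidable in \textsc{N2ExpTime}.

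From Fortin et al.\ (2022) we take the idea of a \emph{split partner} of a query, which consists of examples satisfying exactly the queries that do not entail it. A split partner on the left-hand side of $\nsub$ forces structure into the right-hand side, and we use this to quantify over exponentially many concepts. Our second main result is that disunification is \textsc{NExpTime}-hard, even with three roles, no constants and one negative constraint. It is therefore provably harder than the two known special cases. We do not close the gap between our two bounds.

Finally, we apply these results to admissible rules and to free semilattices with monotone operators.

\section{Related Work}

The closest work is that of Baader, Borgwardt and Morawska (2015; 2016), whose definition of the problem we adopt. Our way of assembling solutions in Section~\ref{sec:cert} extends the local substitutions of Baader and Morawska (2010). For equational theories with computable finite complete sets of unifiers, disunification reduces to unification (Buntine and B\"urckert 1994), but $\EL$ has no such sets in general. In the description logic $\mathcal{FL}_0$, unification and disunification are both \textsc{ExpTime}-complete (Baader and Narendran 2001; Baader and Okhotin 2012), so negative constraints do not increase the complexity there.

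For logics with all Boolean connectives, the picture is different. Unification and admissibility are undecidable in $\mathsf K$ with the universal modality (Wolter and Zakharyaschev 2008), and undecidability of unification in $\mathsf K$ itself has been announced by Pawlowski (2026). The logic $\EL$ is the strictly positive fragment of polymodal $\mathsf K$; see Kikot et al.\ (2019).

Padded examples and split partners appear in Sections~5 and~8 of Fortin et al.\ (2022), who build on the work of ten Cate and Dalmau (2021) on frontiers and homomorphism dualities. Neither paper considers concepts with variables. We borrow the idea of split partners but do not depend on their theorems.

Our distinction between witnesses with many and with few alternatives resembles the treatment of negative set constraints (Gilleron, Tison and Tommasi 1993; Charatonik and Pacholski 1994). There, witnesses have to be kept distinct, whereas here they have to be protected from homomorphisms. We also use selective filtration from modal logic, and the pattern-matching automaton of Aho and Corasick (1975) run backwards.

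\section{Preliminaries}

A \emph{signature} $\Sigma$ is a set of \emph{letters}, each of which is a \emph{constant} $A$ or a \emph{role} $r$. \emph{Concepts} are built from $\top$, constants and \emph{variables} using $\sqcap$ and $\exists r$. A concept without variables is \emph{ground}. We also write $\exists A.\top$ for $A$. A ground concept is then a finite rooted tree whose edges are labelled with letters, with every constant-labelled edge ending in a leaf.

For ground $C$ and $E$, the subsumption $C\sub E$ holds iff there is a homomorphism from $E$ to $C$ preserving the root and the letters, which can be checked in polynomial time (Baader, K\"usters and Molitor 1999). In this case we say that $C$ \emph{implies} $E$. An \emph{atom} is a ground concept $\exists a.C$ with $a\in\Sigma$. Note that
\begin{equation}\label{prime}
\text{a conjunction implies an atom iff one of its conjuncts does.}
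\end{equation}
For a word $w=a_1\dots a_l$, we abbreviate $\exists a_1\dots\exists a_l.C$ to $\exists w.C$ and $\exists w.\top$ to $w$. The prefix-closed set $\Lang(C)=\{w\mid C\sub w\}$ consists of the labels of the paths starting at the root of $C$.

In a forest, a \emph{branch} is a path from a root to a leaf. We denote by $C_v$ the subtree rooted at a node $v$, and by $C_e$ the atom formed by an edge $e$ and the subtree below it. The \emph{end} of an edge is its lower node.

A \emph{disunification problem} $\Gamma$ is a Boolean combination of expressions $C\sub E$. A \emph{solution} is a substitution $\sigma$ of ground $\Sigma$-concepts for the variables that makes $\Gamma$ true. The signature may be finite and given with $\Gamma$, as in Baader, Borgwardt and Morawska (2016), or it may offer infinitely many further constants or roles. Our results cover both settings. We call $\Gamma$ \emph{flat} if it is a conjunction of constraints of the forms
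\[
X\sub\exists a.Y,\qquad \exists a.Y\sub X,\qquad X_1\sqcap\dots\sqcap X_l\sub X\quad(l\ge0),\qquad X\nsub Y,
\]
and contains $\top\sub Y$ whenever $\exists a.Y$ occurs in it for a constant $a$. Any conjunction of subsumptions and non-subsumptions can be made flat, with linear overhead, by naming its subconcepts with fresh variables.

A number $p\ge1$ is a \emph{period} of a word if any two of its letters at distance $p$ coincide. By the theorem of Fine and Wilf (1965), a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\begin{lemma}\label{lem:per}
$(i)$ If $w$ has least period $p\le B$, then every factor of $w$ of length at least $2B$ has least period $p$.

$(ii)$ A word without a period $\le B$ has a factor of length at most $2B+1$ without a period $\le B$.
\end{lemma}
\begin{proof}
$(i)$ If the factor had a period $q<p$, it would have period $\gcd(p,q)$. So would $w$, since the factor contains $p$ consecutive letters of $w$.

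$(ii)$ Take a shortest factor without a period $\le B$. If it has at least $2B+2$ letters, then, by $(i)$, the two words obtained by deleting its first or its last letter have the same least period $p\le B$. But then $p$ is a period of the factor.
\end{proof}

\section{Certificates of Solvability}\label{sec:cert}

This section and the next two establish the following.

\begin{theorem}\label{thm:upper}
Every solvable disunification problem of size $n$ has a solution of size $2^{2^{O(n\log n)}}$. Consequently, disunification in $\EL$ is decidable in \textsc{N2ExpTime}.
\end{theorem}

The second claim follows from the first by guessing a solution and checking it. For the first, fix a problem $\Gamma$ and a solution $\sigma$. We may replace $\Gamma$ by the conjunction of those of its subsumptions that are true under $\sigma$ and the negations of the others. So assume that $\Gamma$ is flat, with at most $n$ variables and at most $n$ constraints, where $n\ge2$. We set
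\[
N=2^n,\qquad \kappa=n^{n+1}.
\]
Write $X\to_a Y$ if $\exists a.Y$ occurs in $\Gamma$ and $\sigma(X)\sub\exists a.\sigma(Y)$. In this case $\sigma(Y)$ has smaller depth than $\sigma(X)$, so a chain of such steps contains at most $n$ variables.

We next record which variables a piece of a witness has to be copied into. For ground $C$, let $\tp(C)=\{X\mid\sigma(X)\sub C\}$. The \emph{colour} of an atom $\exists a.C$ is the triple $(a,\tp(\exists a.C),\tp(C))$. A \emph{coloured forest} is a finite disjoint union of ground concepts in which every $a$-labelled edge $e$ carries the colour $(a,\inn(e),\out(e))$ of \emph{some} atom, and
\[
\out(e)\subseteq\inn(e')\quad\text{whenever $e'$ starts at the end of $e$.}
\]
An edge $e$ is \emph{faithful} if $C_{e'}\sub C_e$ implies $\inn(e')\subseteq\inn(e)$, for all edges $e'$ of the forest.

Let $W_0$ contain a copy of $\sigma(Y)$ for every constraint $X\nsub Y$ in $\Gamma$, with each edge $e$ carrying the colour of $C_e$. This is a coloured forest, and all of its edges are faithful. Only a few of them matter, and we find these by \emph{processing} pairs $(X,v)$ with $\sigma(X)\nsub C_v$:
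\begin{itemize}
\item[--] for every constraint $X\nsub Y$, process $(X,v)$, where $v$ is the root of the corresponding tree;
\item[--] to process $(X,v)$, choose an edge $e=e(X,v)$ starting at $v$ with $X\notin\inn(e)$; if $e$ has letter $a$ and end $v'$, then process all $(Y,v')$ with $X\to_aY$.
\end{itemize}
In the last step, $\sigma(Y)\nsub C_{v'}$ holds because $\sigma(X)\nsub C_e$. The chosen edges are called \emph{key edges}. There are at most $\kappa$ of them, and they form a coloured forest $K$ of depth at most $n$.

A coloured forest \emph{extends} $K$ if it contains $K$, with its colours, and has the same roots. A \emph{certificate} is a coloured forest extending $K$ in which all key edges are faithful. In particular, $W_0$ is a certificate.

\begin{lemma}\label{lem:glue}
If there is a certificate with $m$ edges, then $\Gamma$ has a solution $\tau$ in which every $\tau(X)$ has at most $n^n(m^2+1)$ edges.
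\end{lemma}
\begin{proof}
With $e$ ranging over the edges of the certificate, define recursively
\[
\tau(X)=\bigsqcap_{X\in\inn(e)}C_e\ \sqcap\bigsqcap_{X\to_aY}\exists a.\tau(Y).
\]
The size bound is immediate, and constraints $X\sub\exists a.Y$ hold by definition.

Suppose $\sigma(X_1)\sqcap\dots\sqcap\sigma(X_l)\sub\sigma(X)$. Each $\inn(e)$ is the set $\tp(C)$ of an atom $C$. So, by~\eqref{prime}, every conjunct of $\tau(X)$ is a conjunct of some $\tau(X_i)$. This settles the constraints of the third form, and also shows that $\sigma(Y)\sub\sigma(Y')$ implies $\tau(Y)\sub\tau(Y')$.

Consider a constraint $\exists a.Y\sub X$. If $X\in\inn(e)$, then $e$ has letter $a$ and $Y\in\out(e)$. Hence $Y\in\inn(e')$ for all $e'$ starting at the end of $e$, and so $\exists a.\tau(Y)\sub C_e$. If $X\to_bY'$, then $b=a$ and $\sigma(Y)\sub\sigma(Y')$, and so $\exists a.\tau(Y)\sub\exists b.\tau(Y')$. Thus, $\exists a.\tau(Y)\sub\tau(X)$.

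Finally, we show by induction on the depth of $\sigma(X)$ that $\tau(X)\nsub C_e$ for every processed pair $(X,v)$ and $e=e(X,v)$. Let $e$ have letter $a$ and end $v'$. No conjunct $C_{e'}$ of $\tau(X)$ implies $C_e$, since $e$ is faithful and $X\in\inn(e')\setminus\inn(e)$. No conjunct $\exists a.\tau(Y)$ does either, since by the induction hypothesis $\tau(Y)$ does not imply the conjunct $C_{e(Y,v')}$ of $C_{v'}$. The claim now follows from~\eqref{prime}. For a constraint $X\nsub Y$ with root $v$, the edge $e=e(X,v)$ satisfies $Y\in\inn(e)$. Therefore, $\tau(Y)\sub C_e$ and $\tau(X)\nsub\tau(Y)$.
\end{proof}

It remains to find a small certificate. We first bound the number of branches and then their length.

\section{Certificates with Few Branches}\label{sec:few}

A word $z$ is a \emph{fork} of $C$ if $za,zb\in\Lang(C)$ for some letters $a\ne b$. We call $C$ \emph{wide} if, for some such $z,a,b$, the set $\Lang(C)$ also contains a word $z'$ of the form $zc$ with $c\notin\{a,b\}$ or of the form $zbc$ with any letter $c$. Otherwise $C$ is \emph{narrow}.

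\begin{example}\em
The wide concept $\exists r^h.(A_1\sqcap A_2\sqcap A_3)$ implies all of the concepts
\[
M_{p,q}=\exists r^p.\bigl(r^{h-p}A_3\sqcap\exists r^{q-p}.(r^{h-q}A_1\sqcap r^{h-q}A_2)\bigr),\qquad p<q\le h.
\]
We have $M_{p,q}\sub M_{p',q'}$ iff $p\ge p'$ and $q\ge q'$. By increasing $p$ and decreasing $q$ we thus obtain many incomparable concepts. For the narrow $\exists r^h.(A_1\sqcap A_2)$, there is only one branching point to move, and moving it gives a chain.
\end{example}

\begin{lemma}\label{lem:narrow}
Every narrow concept is equivalent to a part of itself with the same root that is a path or has the form $\exists x.(ya\sqcap yb)$, for words $x,y$ and letters $a\ne b$.
\end{lemma}
\begin{proof}
If $C$ has no fork, take a longest branch. Otherwise, let $z$ be a shortest fork. As $C$ is narrow, $\Lang(C)$ consists of the prefixes of two words $za$ and $zb$. Take a branch labelled $za$ and a branch labelled $zb$ that share as many edges as possible, say $l$. Map the nodes of depth $\le l$ to the shared path. No subtree rooted at depth $l+1$ contains the leaves of both a $za$-branch and a $zb$-branch, so each of them maps into one of the two chosen branches.
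\end{proof}

A node $v$ is called wide, narrow or \emph{forked} if $C_v$ is wide, is narrow or has a fork, respectively. Ancestors of wide nodes are wide. Homomorphisms send wide nodes to wide nodes and forked nodes to forked nodes. We set
\[
G=(2\kappa+1)(n+1),\qquad H=n+(\kappa+1)G,\qquad k=6\kappa(\kappa H+1)^{H+1}.
\]
The \emph{rank} $\rk(v)$ of a wide node $v$ is the greatest distance from $v$ to a wide node of $C_v$. Narrow nodes have rank $-1$.

\begin{lemma}\label{lem:wide}
There is a certificate in which all wide nodes have depth less than $H$.
\end{lemma}
\begin{proof}
By the pigeonhole principle, there is $d\in\{0,G,\dots,\kappa G\}$ such that no end of a key edge has its rank in $W_0$ in the interval $(d,d+G]$. Call a key edge \emph{small} if this rank is at most $d$. Key edges below a small one are small. Let $e_1,e_2,\dots$ be the other key edges, and let $v_1,v_2,\dots$ be their ends. Set
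\[
p_i=d+i(n+1),\qquad q_i=d+G-i(n+1),
\]
so that $d+n<p_i<q_i<\rk(v_i)$. Some wide node is reached from $v_i$ by a word $xy$ with $|x|=p_i$ and $|xy|=q_i$. Let $za$, $zb$, $z'$ witness that it is wide, and define the marker
\[
M_i=\exists x.\bigl(yz'\sqcap\exists y.(za\sqcap zb)\bigr).
\]
Its deepest wide node has depth $p_i$. Its deepest forked node lies below that one and has depth $q_i$. Its only fork is $xyz$. We colour the edges of $M_i$ by pulling back along a homomorphism from $M_i$ to $C_{v_i}$.

Let $W$ consist of $K$, the subtrees of $W_0$ below the small key edges, and the markers $M_i$ attached with their roots at $v_i$. Its wide nodes have depth at most $n+d+\kappa(n+1)<H$. There is a colour-preserving homomorphism $h\colon W\to W_0$. If $e$ is a small key edge, then $C_e$ is the same in both forests, and $C_{e'}\sub C_e$ in $W$ gives $C_{h(e')}\sub C_e$ in $W_0$. So $e$ is faithful in $W$.

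Now suppose $C_{e'}\sub C_{e_i}$ in $W$, and let $u$ be the end of $e'$. We show that $e'=e_i$. Take a homomorphism from $M_i$ to $C_u$. It sends the deepest wide node of $M_i$ to a wide node of $W$ of depth greater than $d+n$, which must lie inside some marker $M_j$. Let $\delta\le n$ be the depth of $v_j$ minus the depth of $u$. A node of $M_i$ of depth $l\ge p_i$ is then sent to a node of $M_j$ of depth $l-\delta$. Therefore,
\[
p_i-\delta\le p_j\qquad\text{and}\qquad q_i-\delta\le q_j .
\]
The first inequality gives $i\le j$ and the second $i\ge j$, so $j=i$. Both $za$ and $zb$ can be read from the image of the deepest forked node, and so $M_i$ has a fork of length $q_i-\delta+|z|$. Hence $\delta=0$. The nodes $u$ and $v_i$ thus have the same depth and a common descendant, which means that $e'=e_i$.
\end{proof}

We call a forest \emph{slim} if every subtree rooted at depth $H$ has one of the two forms in Lemma~\ref{lem:narrow}.

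\begin{lemma}\label{lem:few}
There is a slim certificate with at most $k$ leaves.
\end{lemma}

The proof, given in Appendix~\ref{app:few}, is by selective filtration. A node is only kept in order to defeat a node of strictly greater rank, so the selection stops after $H$ rounds.

\section{Certificates with Short Branches}\label{sec:short}

Some long words can serve as markers and others cannot.

\begin{example}\em
None of the words $r^isr^{l-i}$, $0\le i\le l$, is a factor of another. In contrast, $r^i$ and $r^iA$ are factors of $r^{i+1}$ and $r^{i+1}A$, respectively. For words of the latter kinds, we have to preserve the order of their lengths.
\end{example}

The \emph{$D$-middle} of a word is what remains, if anything, after deleting its first $D$ and last $D$ letters. A word, or a branch labelled by it, is \emph{$D$-simple} if its $D$-middle has a period $\le D$. It is then also $D'$-simple for all $D'\ge D$.

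We begin by showing how to resize simple branches. A \emph{loop} on a coloured path is a nonempty segment between two nodes whose incoming edges have the same set $\out$. Deleting or repeating a loop of roles gives a coloured path again. The \emph{special numbers} of a slim forest are the lengths of its branches and the numbers $|ya|$, for its subtrees $\exists x.(ya\sqcap yb)$ rooted at depth $H$. There are at most twice as many special numbers as leaves. Let
\[
\rho=N^2\cdot N!+2 .
\]

Suppose that $V$ is a slim coloured forest extending $K$ and that $H\le D\le T$. Call a branch \emph{long} if its length exceeds $T$ and \emph{short} otherwise. Assume that
\begin{description}
\item[(r1)] no special number of $V$ lies in $(T,T+\rho D]$;
\item[(r2)] all long branches of $V$ are $D$-simple.
\end{description}
The \emph{zone} of a long branch is its segment between the nodes at distances $T+(\rho-1)D$ and $T+D$ from the leaf. By (r1), the zone lies within the $D$-middle and contains no branching node. Let $p\le D$ be the least period of the $D$-middle.

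The zone contains $N\cdot N!$ consecutive blocks of $Np$ edges. As there are at most $N$ sets $\out$, each block contains a loop of length $jp$ for some $j\le N$, and some value of $j$ occurs in at least $N!$ blocks. By deleting or repeating loops of this length, we can change the length of the zone by exactly $t\cdot N!\cdot p$, for any integer $t\ge-1$. Denote by $V^t$ the result of doing so in every zone. Two branches that agree down to depth $H$ have the same $D$-middle and change by the same amount. So $V^t$ is slim, and its long branches are $D$-simple.

\begin{lemma}\label{lem:resize}
Every key edge that is faithful in $V$ is faithful in $V^t$.
\end{lemma}

The proof is given in Appendix~\ref{app:short}. We use the lemma twice: first to stretch simple branches out of the reach of new markers, and then to shrink them. Set
\[
\theta=2Nk(2k+1)(\rho+1),\qquad \Lambda=6(\kappa+3)\,\theta\,(2\theta)^\kappa H .
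\]

\begin{lemma}\label{lem:simple}
There is a slim certificate with at most $k+\kappa$ leaves in which all branches are $\Lambda$-simple.
\end{lemma}
\begin{proof}
Let $W$ be given by Lemma~\ref{lem:few}.

\smallskip\noindent\textbf{Step 1: thresholds.}
For a key edge $e$, let $c(e)$ be the least $c\ge1$ such that all branches through $e$ are $c$-simple. Choose $D=(2\theta)^jH$ with $0\le j\le\kappa$ such that no $c(e)$ lies in $(D,2\theta D]$, and let $B=\theta D$. Call $e$ \emph{small} if $c(e)\le D$. Key edges below a small one are again small. Let $e_1,e_2,\dots$ be the other key edges, with ends $v_1,v_2,\dots$, and let $\pi_i$ be a branch through $e_i$ that is not $2B$-simple. As $W$ has at most $2k$ special numbers, there is $T$ with
\[
D\le T\le(2k+1)(\rho+1)D
\]
such that none of them lies in $(T-D,T+\rho D]$. Note that $n<D\le T\le B$, and that the short branches of $W$ have length at most $T-n$.

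\smallskip\noindent\textbf{Step 2: markers.}
Let $P$ consist of the empty word and all suffixes of the labels of short branches of $W$. The \emph{state} of a non-root node on a path is the pair consisting of the set $\out$ of its incoming edge and the longest word in $P$ that can be read from it down the path. There are at most $N(kT+1)\le B$ states. Since $P$ is closed under suffixes, the second component at a node is determined by the next letter and the second component at the next node. It follows that deleting or repeating segments of $\pi_i$ between nodes with equal states preserves the states of all nodes. Hence any path obtained in this way, and possibly truncated afterwards, has the following property:
\begin{quote}
$(*)$ if a word in $P$ can be read starting with some edge of the path, then it can be read on $\pi_i$ starting with the original of that edge.
\end{quote}

By Lemma~\ref{lem:per}~$(ii)$, the $2B$-middle of $\pi_i$ has a factor of length at most $2B+1$ without a period $\le B$. A state repeats within the $B$ edges preceding this factor, and also within the $B$ edges following it. So the part of $\pi_i$ below $v_i$ begins with $x_iy_iw_iz_i$, where
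\begin{itemize}
\item[--] $y_i$ and $z_i$ are nonempty, have length at most $B$, and each connects two nodes with equal states;
\item[--] $|w_i|\le4B$, and $w_i$ has no period $\le B$;
\item[--] $x_i$ reaches depth at least $T$.
\end{itemize}
By deleting segments between equal states below depth $T$, we ensure that $|x_i|\le2B$. The marker $M_i$ is the coloured path $x_iy_i^{s}w_iz_i^{s'}$, with $s$ and $s'$ chosen so that
\[
0\le|x_iy_i^{s}|-6Bi<B,\qquad 0\le|z_i^{s'}|-6B(\kappa+1-i)<B .
\]
When attached at $v_i$, it ends at depth at most $6B(\kappa+3)\le\Lambda$.

\smallskip\noindent\textbf{Step 3: the new forest.}
Let $V$ consist of $K$, the subtrees of $W$ below the small key edges and, attached at each $v_i$, a fresh copy of the part of $\pi_i$ from $v_i$ down to depth $T$. This forest has a colour-preserving homomorphism to $W$ and leaves $C_e$ unchanged for small $e$. So the small key edges are faithful in $V$. Moreover, $V$ is slim and satisfies (r1) and (r2). By Lemma~\ref{lem:resize}, the small key edges are faithful in $V^\Lambda$, whose long branches have length greater than $T+\Lambda$. Obtain $W'$ from $V^\Lambda$ by extending the fresh path at each $v_i$ to $M_i$. Then $W'$ is slim, has at most $k+\kappa$ leaves, and all of its branches are $\Lambda$-simple.

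\smallskip\noindent\textbf{Step 4: small key edges are faithful.}
Suppose $e$ is small and $h$ is a homomorphism from $C_e$ to $C_{e'}$ in $W'$. Leaves of long branches are sent to depth greater than $\Lambda$, so the images of the paths leading to them avoid the markers.

Assume first that $e'$ is not in a marker. The image of $h$ can then only meet a marker if $e'$ is a key edge, and in that case the leaves of short branches are sent to depth at most $T$. Thus, the image lies in $V^\Lambda$, and $\inn(e')\subseteq\inn(e)$.

Assume now that $e'$ is in a marker. Then all branches through $e$ are short, and $C_e$, which is the same as in $W$, is equivalent to a word in $P$. By $(*)$, the original $e''$ of $e'$ satisfies $C_{e''}\sub C_e$ in $W$. So $\inn(e')=\inn(e'')\subseteq\inn(e)$.

\smallskip\noindent\textbf{Step 5: the edges $e_i$ are faithful.}
Suppose $C_{e'}\sub C_{e_i}$ in $W'$, and let $u$ be the end of $e'$. The word $M_i$ can be read from $u$ along some branch $\pi$. This gives an occurrence of $w_i$ in $\pi$ with at least $6B$ letters on either side. So $\pi$ is neither short nor $D$-simple, and must end with some marker $M_j$.

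After its first $3B$ letters, $\pi$ consists of a stretch with a period $\le B$, the word $w_j$, and another stretch with a period $\le B$. The occurrence of $w_i$ therefore overlaps $w_j$. Comparing their distances from the root and from the leaf, we obtain
\[
6Bi<n+6Bj+5B\qquad\text{and}\qquad 6B(\kappa+1-i)<6B(\kappa+1-j)+5B,
\]
whence $j=i$. As $M_i$ fits on $\pi$ below $u$, the node $u$ lies $\delta$ edges above $v_i$ for some $\delta$ with $0\le\delta\le n$. If $\delta>0$, then $M_i$, and hence $w_i$, has period $\delta\le B$, which is impossible. Thus, $e'=e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Among the certificates with the properties in Lemma~\ref{lem:simple}, let $V$ have the fewest edges. It has at most $2(k+\kappa)$ special numbers. So (r1) and (r2) hold for $D=\Lambda$ and some $T$ with $\Lambda\le T\le(2(k+\kappa)\rho+1)\Lambda$. If $V$ had a long branch, then $V^{-1}$ would be a smaller certificate with the same properties, by Lemma~\ref{lem:resize}. Hence $V$ has at most $(k+\kappa)T$ edges. The numbers $N$, $\kappa$ and $H$ are $2^{O(n\log n)}$, and so $k$, $\rho$, $\theta$, $\Lambda$ and $T$ are $2^{2^{O(n\log n)}}$. It remains to apply Lemma~\ref{lem:glue}.
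\end{proof}

\section{Hardness of Disunification}

We use three roles, $0$, $1$ and $s$. Fix $m\ge1$ and let $\alpha$ range over $\{0,1\}^m$. For a family of concepts $(C_\alpha)$, define the tree $\mathsf T(C_\alpha)=T_\varepsilon$ by
\[
T_\alpha=C_\alpha,\qquad T_\beta=\exists s.(\exists0.T_{\beta0}\sqcap\exists1.T_{\beta1})\quad\text{for }|\beta|<m .
\]
Let $F_0=\top$ and $F_{i+1}=\exists0.F_i\sqcap\exists1.F_i\sqcap\exists s.F_i$, and let $F=F_{3m+1}$. For a concept $C$, define $\mathsf S(C)=S_0$ by
\[
S_m=C,\qquad S_j=\exists s.(\exists0.S_{j+1}\sqcap\exists1.F)\sqcap\exists s.(\exists0.F\sqcap\exists1.S_{j+1})\quad\text{for }j<m.
\]
This follows the recursion for split partners in Fortin et al.\ (2022): each successor is restricted in one direction and allows everything in the other. To avoid being implied by $\mathsf S(C)$, a concept has to branch in both directions at every level.

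\begin{lemma}\label{lem:split}
Let $C$ be ground, and let the $C_\alpha$ be ground concepts of depth at most $m+1$ over the roles $0$ and $1$.

$(i)$ If $\mathsf T(C_\alpha)\sub E$ and $\mathsf S(C)\nsub E$, then, for every $\alpha$, the word $s\alpha_1\dots s\alpha_m$ leads in $E$ to the root of a subtree $E_\alpha$ with $C\nsub E_\alpha$.

$(ii)$ If $C\nsub C_\alpha$ for all $\alpha$, then $\mathsf S(C)\nsub\mathsf T(C_\alpha)$.
\end{lemma}
\begin{proof}
$(i)$ Starting from $E_\varepsilon=E$, we find subtrees $E_\beta$ with $T_\beta\sub E_\beta$ and $S_{|\beta|}\nsub E_\beta$. Let $j=|\beta|<m$. Then $E_\beta$ has a conjunct $\exists s.E'$ not implied by $S_j$. Every conjunct of $E'$ has the form $\exists b.E''$ with $b\in\{0,1\}$ and $F\sub T_{\beta b}\sub E''$. As $\exists0.S_{j+1}\sqcap\exists1.F\nsub E'$, one of them has $b=0$ and $S_{j+1}\nsub E''$. This gives $E_{\beta0}$, and $E_{\beta1}$ is found symmetrically.

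$(ii)$ By downward induction on $|\beta|$, we have $S_{|\beta|}\nsub T_\beta$.
\end{proof}

The word $s\alpha_1\dots s\alpha_m$ leads to only one node of $\mathsf T(C'_\alpha)$, for any family $(C'_\alpha)$. So, in~$(i)$, we also have $C'_\alpha\sub E_\alpha$ whenever $\mathsf T(C'_\alpha)\sub E$.

\begin{theorem}\label{thm:lower}
Over any signature with at least three roles, disunification in $\EL$ is \textsc{NExpTime}-hard. This holds for conjunctions of subsumptions and one non-subsumption in which no constants occur.
\end{theorem}
\begin{proof}
We reduce the following \textsc{NExpTime}-complete problem (B\"orger, Gr\"adel and Gurevich 1997). Given a finite set of tiles, horizontal and vertical compatibility relations and tiles $t_0,\dots,t_{n-1}$, is there a tiling of the $2^n\times2^n$ torus with $t_i$ at $(i,0)$ for all $i<n$?

Let $m=2n$, and encode positions by words $\alpha$, writing each coordinate with its least significant bit first. For each tile $t$, take a variable $Z_t$. We read $Z_t\sub\alpha$ as saying that $t$ is at position $\alpha$, and we start with the $n$ constraints of this form that express the initial condition.

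Let $B^{j,b}$ be the prefix tree of all words in $\{0,1\}^m$ whose $j$th letter is $b$. For ground $E$, we have $B^{j,\alpha_j}\sub E$ for all $j\le m$ iff $\Lang(E)$ consists of prefixes of $\alpha$, that is, iff $\alpha\sub E$.

\smallskip\noindent\emph{Covering.} With a fresh variable $Y$, add the constraints
\[
\mathsf T(B^{j,\alpha_j})\sub Y\quad(1\le j\le m),\qquad
\mathsf T\Bigl(\bigsqcap_tZ_t\Bigr)\sub Y,\qquad
\mathsf S(F_{m-1})\nsub Y .
\]
If they hold, Lemma~\ref{lem:split}~$(i)$ gives concepts $E_\alpha$ with $\alpha\sub E_\alpha$ and $F_{m-1}\nsub E_\alpha$, so $E_\alpha$ is equivalent to $\alpha$. As $\bigsqcap_tZ_t\sub E_\alpha$, every $\alpha$ is implied by some $Z_t$. Conversely, if every $\alpha$ is implied by some $Z_t$, then $Y=\mathsf T(\alpha)$ satisfies the constraints by Lemma~\ref{lem:split}~$(ii)$.

\smallskip\noindent\emph{Compatibility.} Consider one of the two directions, and let $\alpha'$ be the next position after $\alpha$ in that direction. For each pair $(t,t')$ that is incompatible in that direction, add, with a fresh $Y$,
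\[
\mathsf T\bigl(\exists0.B^{j,\alpha_j}\sqcap\exists1.B^{j,\alpha'_j}\bigr)\sub Y\quad(1\le j\le m),\qquad
\mathsf S(\exists0.Z_t\sqcap\exists1.Z_{t'})\nsub Y .
\]
If these hold, we obtain concepts $E_\alpha$ that are implied by $\exists0.\alpha\sqcap\exists1.\alpha'$ but not by $\exists0.Z_t\sqcap\exists1.Z_{t'}$. So there is no $\alpha$ with both $Z_t\sub\alpha$ and $Z_{t'}\sub\alpha'$. Conversely, if there is no such $\alpha$, we can take $Y=\mathsf T(\exists0.\alpha\sqcap\exists1.\alpha')$.

\smallskip
Thus, a solution yields a tiling: choose for each $\alpha$ a tile $t$ with $Z_t\sub\alpha$, respecting the initial condition. A tiling yields a solution in which $Z_t$ is the conjunction of the positions carrying $t$.

The pair $(\alpha_j,\alpha'_j)$ can be computed while reading $\alpha$ with at most four states per step, which store first the carry and then the result. So each of the concepts above has polynomially many distinct subconcepts, and we obtain a problem of polynomial size by naming them with variables. Finally, the conjunction of $X_1\nsub Y_1$ and $X_2\nsub Y_2$ is equivalent to
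\[
\exists s.(\exists0.X_1\sqcap\exists1.Y_2)\sqcap\exists s.(\exists0.Y_1\sqcap\exists1.X_2)\ \nsub\ \exists s.(\exists0.Y_1\sqcap\exists1.Y_2).
\]
Naming both sides and iterating leaves one negative constraint.
\end{proof}

\section{Applications to Admissibility}

A \emph{rule} has finitely many subsumptions as premises and one as its conclusion. It is \emph{admissible} in $\EL$ if every substitution of concepts for variables that makes the premises valid also makes the conclusion valid. Variables in the substituted concepts behave like fresh constants. So a rule is not admissible iff its premises and the negation of its conclusion have a common solution over a signature with infinitely many constants. Theorems~\ref{thm:upper} and~\ref{thm:lower} give:

\begin{corollary}
Admissibility of rules in $\EL$, with or without constants, is decidable in \textsc{coN2ExpTime}. With at least three roles, it is \textsc{coNExpTime}-hard.
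\end{corollary}

Equivalence of $\EL$-concepts is axiomatised by the equations of meet-semilattices with a top element and one monotone operator for each role (Baader and Morawska 2010). The ground concepts modulo equivalence thus form the free algebra of this kind generated by the constants, and disunification problems are the existential sentences about it.

\begin{corollary}
The existential theory of a free meet-semilattice with top and monotone operators, on finitely or countably many generators and with names for the generators, is decidable in \textsc{N2ExpTime}.
\end{corollary}

\section{Conclusions}

We have shown that disunification in $\EL$ is decidable, and that one unrestricted negative constraint raises its complexity from \textsc{NP} to at least \textsc{NExpTime}. The exact complexity remains open. The main source of the second exponential in our upper bound is the search, in Lemmas~\ref{lem:wide} and~\ref{lem:simple}, for a threshold that separates exponentially many key edges into small and large ones. It would also be of interest to know whether the marker constructions survive the addition of inverse roles or of an ontology, both of which create further ways of matching a marker.

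\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1em}\setlength{\itemindent}{-1em}\setlength{\itemsep}{0pt}}\small
\item Aho, A.~V., and Corasick, M.~J. 1975. Efficient string matching: an aid to bibliographic search. \emph{Commun.\ ACM} 18(6).
\item Baader, F.; Borgwardt, S.; and Morawska, B. 2015. Dismatching and local disunification in $\EL$. In \emph{Proc.\ RTA}.
\item Baader, F.; Borgwardt, S.; and Morawska, B. 2016. Extending unification in $\EL$ to disunification: the case of dismatching and local disunification. \emph{Log.\ Methods Comput.\ Sci.} 12(4:1).
\item Baader, F.; K\"usters, R.; and Molitor, R. 1999. Computing least common subsumers in description logics with existential restrictions. In \emph{Proc.\ IJCAI}.
\item Baader, F., and Morawska, B. 2010. Unification in the description logic $\EL$. \emph{Log.\ Methods Comput.\ Sci.} 6(3).
\item Baader, F., and Narendran, P. 2001. Unification of concept terms in description logics. \emph{J.\ Symb.\ Comput.} 31(3).
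\item Baader, F., and Okhotin, A. 2012. Solving language equations and disequations with applications to disunification in description logics and monadic set constraints. In \emph{Proc.\ LPAR}.
\item B\"orger, E.; Gr\"adel, E.; and Gurevich, Y. 1997. \emph{The Classical Decision Problem}. Springer.
\item Buntine, W.~L., and B\"urckert, H.-J. 1994. On solving equations and disequations. \emph{J.\ ACM} 41(4).
\item ten Cate, B., and Dalmau, V. 2021. Conjunctive queries: unique characterizations and exact learnability. In \emph{Proc.\ ICDT}.
\item Charatonik, W., and Pacholski, L. 1994. Negative set constraints with equality. In \emph{Proc.\ LICS}.
\item Fine, N.~J., and Wilf, H.~S. 1965. Uniqueness theorems for periodic functions. \emph{Proc.\ Amer.\ Math.\ Soc.} 16(1).
\item Fortin, M.; Konev, B.; Ryzhikov, V.; Savateev, Y.; Wolter, F.; and Zakharyaschev, M. 2022. Unique characterisability and learnability of temporal instance queries. In \emph{Proc.\ KR}.
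\item Gilleron, R.; Tison, S.; and Tommasi, M. 1993. Solving systems of set constraints with negated subset relationships. In \emph{Proc.\ FOCS}.
\item Kikot, S.; Kurucz, A.; Tanaka, Y.; Wolter, F.; and Zakharyaschev, M. 2019. Kripke completeness of strictly positive modal logics over meet-semilattices with operators. \emph{J.\ Symb.\ Log.} 84(2).
\item Pawlowski, P. 2026. Unification for modal logic K is undecidable. A short note. arXiv:2612.01898.
\item Wolter, F., and Zakharyaschev, M. 2008. Undecidability of the unification and admissibility problems for modal and description logics. \emph{ACM Trans.\ Comput.\ Log.} 9(4).
\end{list}

\appendix

\section{Proofs for Section~\ref{sec:few}}\label{app:few}

\noindent\textbf{Lemma~\ref{lem:few}.} \emph{There is a slim certificate with at most $k$ leaves.}

\begin{proof}
Let $W$ be given by Lemma~\ref{lem:wide}. All ranks in $W$ lie in $[-1,H-1]$, the children of a wide node have smaller rank than that node, and $C_u\sub C_v$ implies $\rk(u)\ge\rk(v)$. Call a pair $(u,v)$ of nodes \emph{critical} if $C_u\nsub C_v$ and $\rk(u)\ge\rk(v)\ge0$. For each critical pair, fix an edge $e_{u,v}$ starting at $v$ whose atom is not implied by $C_u$. For each node of positive rank, fix a child whose rank is smaller by one. We generate \emph{selected nodes} and \emph{tasks} by the following rules:
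\begin{description}
\item[(s1)] all nodes of $K$ are selected;
\item[(s2)] the fixed child of a selected node of positive rank is selected;
\item[(s3)] a critical pair $(u,v)$ is a task if $u$ is selected and $v$ is the end of a key edge;
\item[(s4)] if $(u,v)$ is a task and $e_{u,v}$ has letter $a$ and end $v'$, then $v'$ is selected, and every critical pair $(u',v')$ in which $u'$ is a selected $a$-child of $u$ is a task.
\end{description}
The parent of a selected node is selected. Let $W'$ be the subforest of $W$ consisting of
\begin{itemize}
\item[--] the selected nodes;
\item[--] below each selected node of rank $0$, three paths witnessing that it is wide;
\item[--] below each selected narrow node, the part given by Lemma~\ref{lem:narrow}.
\end{itemize}
We write $C'_v$ for the subtrees of $W'$, so $C_v\sub C'_v$. A selected node has the same rank in $W$ and $W'$, and if it is narrow, then $C'_v$ and $C_v$ are equivalent. Every node of $W'$ that is wide in $W$ is selected.

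\smallskip\noindent\textbf{Claim.} \emph{Let $u$ be a node of $W'$, let $v$ be selected, and let $C_u\nsub C_v$. If $(u,v)$ is not critical or is a task, then $C'_u\nsub C'_v$.}

\smallskip
If $v$ is narrow, then $C'_u\sub C'_v$ would give $C_u\sub C_v$. If $\rk(u)<\rk(v)$, then the same inequality holds in $W'$. This covers the pairs that are not critical. For tasks, we use induction on $\rk(v)$. Let $a$ and $v'$ be as in (s4), and let $u'$ be an $a$-child of $u$ in $W'$. Then $C_{u'}\nsub C_{v'}$. If $(u',v')$ is critical, then $u'$ is wide, hence selected, and so $(u',v')$ is a task. In either case, $C'_{u'}\nsub C'_{v'}$. Thus, $C'_u\nsub C'_v$, which proves the claim.

\smallskip
By the claim and (s3), if $v$ is the end of a key edge, then $C'_u\sub C'_v$ implies $C_u\sub C_v$ for every node $u$ of $W'$. So $W'$ is a certificate.

We now count the selected nodes. Every task $(u,v)$ arises by (s4) from a task $(u_0,v_0)$ given by (s3), where $u_0$ is $u$ or an ancestor of $u$. The nodes $u$, $u_0$ and $v_0$ determine $v$. As $u$ is wide, there are at most $H$ choices for $u_0$, and so $u$ is the first component of at most $\kappa H$ tasks. Charge every selected node outside $K$ to its parent if it was selected by (s2), and otherwise to the node $u$ in an application of (s4) that selected it. It is then charged to a selected node of strictly greater rank, and no node is charged more than $\kappa H+1$ times. As $K$ has at most $2\kappa$ nodes, at most $2\kappa(\kappa H+1)^{H+1}$ nodes are selected. Each of them accounts for at most three leaves, so $W'$ has at most $k$ leaves.

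Finally, replace every subtree of $W'$ rooted at depth $H$, which is narrow, by the equivalent part from Lemma~\ref{lem:narrow}. The atoms of key edges stay the same up to equivalence, the other atoms can only become weaker, and the number of leaves does not grow. The result is the required slim certificate.
\end{proof}

\section{Proofs for Section~\ref{sec:short}}\label{app:short}

\noindent\textbf{Lemma~\ref{lem:resize}.} \emph{Every key edge that is faithful in $V$ is faithful in $V^t$.}

\begin{proof}
For leaves $\lambda,\mu$ below a node $v$, let $w(v,\lambda)$ be the label of the path from $v$ to $\lambda$, and let $s(v,\lambda,\mu)$ be the number of edges shared by the paths from $v$ to $\lambda$ and to $\mu$. Then $C_u\sub C_v$ iff there is a map $\varphi$ from the leaves of $C_v$ to the leaves of $C_u$ such that, for all $\lambda$ and $\mu$,
\begin{description}
\item[(h1)] $w(v,\lambda)$ is a prefix of $w(u,\varphi\lambda)$;
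\item[(h2)] $s(v,\lambda,\mu)\le s(u,\varphi\lambda,\varphi\mu)$.
\end{description}
Indeed, (h1) lets us map the path to $\lambda$ along the path to $\varphi\lambda$, and (h2) says that these maps agree on common nodes.

Every edge of $V^t$ is a copy of an edge of $V$ with the same colour and the same leaves below it. Let $v$ be the end of a key edge, $u^t$ the end of an edge of $V^t$, and $u$ the end of the original of that edge. It suffices to show that a map $\varphi$ satisfying (h1) and (h2) for $u^t$ and $v$ in $V^t$ also satisfies them for $u$ and $v$ in $V$. We write $w^t$ and $s^t$ for the values in $V^t$, and call a leaf long or short according to its branch. Note that $v$ lies strictly above the zone of every long branch through it.

\smallskip\noindent\emph{Condition} (h1). Suppose $\lambda$ is short. Then $w(v,\lambda)=w^t(v,\lambda)$ has length at most $T$. The words $w(u,\varphi\lambda)$ and $w^t(u^t,\varphi\lambda)$ coincide unless $\varphi\lambda$ is long and $u$ is in or above its zone. In that case both have length at least $T+D$. As only whole periods were inserted or deleted, their first $T$ letters agree. So (h1) holds in $V$.

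Suppose $\lambda$ is long. Let $p$ be the least period of the $D$-middle of its branch, and let $\Delta=t\cdot N!\cdot p$. The word $w^t(v,\lambda)$ is longer than $T$, so $\varphi\lambda$ is long. The $D$-middle of this word has length at least $(\rho-2)D+\Delta\ge2D+\max(\Delta,0)$, and it is a factor of the $D$-middles of both branches in $V^t$. By Lemma~\ref{lem:per}~$(i)$, these have the same least period, which resizing has not changed. Hence both zones were changed by $\Delta$. Since $w^t(u^t,\varphi\lambda)$ is at least as long as $w^t(v,\lambda)$, the node $u^t$ lies strictly above the zone of $\varphi\lambda$, and so $u^t=u$.

To pass from $V^t$ to $V$, we thus delete $\Delta/p$ periods from both words, or insert $-\Delta/p$ periods if $\Delta<0$. The result does not depend on where in the periodic stretch this is done. Doing it right after the first $D$ letters in both words preserves the prefix relation.

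\smallskip\noindent\emph{Condition} (h2). If $\varphi\lambda=\varphi\mu$, then (h2) follows from (h1). So assume $\varphi\lambda\ne\varphi\mu$. By (r1), if the shared part of the paths to two distinct leaves meets a zone, then it also contains the $D$ edges following that zone.

\emph{Case} 1: $s^t(v,\lambda,\mu)<D$. Then $s(v,\lambda,\mu)=s^t(v,\lambda,\mu)$, while $s(u,\varphi\lambda,\varphi\mu)$ either equals $s^t(u^t,\varphi\lambda,\varphi\mu)$ or is at least $D$. In both cases (h2) holds in $V$.

\emph{Case} 2: $s^t(v,\lambda,\mu)\ge D$. Then both pairs of paths split at depth at least $D\ge H$. As $V^t$ is slim, the two labels in each pair have equal length and differ exactly in the last letter. By (h1) in $V^t$, all four labels therefore have the same length. If $\lambda$ is short, this length is at most $T$, and none of the four paths is affected by resizing. If $\lambda$ is long, then, as shown above, all four lengths change by the same $\Delta$, so they are also equal in $V$. In either forest, (h2) then says that the splitting node of $\varphi\lambda,\varphi\mu$ is at most as far from its leaves as that of $\lambda,\mu$ is from theirs. Resizing keeps such a distance if the node is below the zones and changes it by $\Delta$ if the node is above them. As this preserves the order of the two distances, (h2) holds in $V$.
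\end{proof}

\end{document}
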